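\documentclass[a4paper,12pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hel}{\mathcal{H}}
\renewcommand{\d}{\mathrm{d}}

\title{An elementary proof of a theorem on symplectic non-leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Which manifolds with a cylindrical end occur as leaves of codimension-$1$ symplectic foliations on closed manifolds?
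Gironella and Toussaint found an obstruction when there are finitely many ends, all cylindrical with cross-sections having trivial $\pi_1$ and $H^2$.
We give a short proof of their theorem which uses no structure theory of foliations, but only local Reeb stability, a distortion estimate and Stokes' theorem.
The argument involves a single end, so the assumptions on the other ends can be dropped.
\end{abstract}

\section*{Introduction}

Sondow \cite{Son75} asked which open manifolds occur as leaves of foliations.\footnote{Here foliations have codimension $1$ and live on closed manifolds. The reader may take everything to be smooth. The proofs only need the foliation to be $C^2$, and the leafwise symplectic form to be continuous on the ambient manifold and $C^1$ on each leaf.}
All open surfaces do \cite{CanCon87}, while non-leaves exist in dimension $3$ \cite{Ghy85,INTT85}.
A leafwise symplectic form imposes further constraints.
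Bertelson \cite{Ber01} used a volume argument to show that certain foliations carry no such form, and Gironella and Toussaint \cite{GT25} turned this argument into an obstruction for an individual leaf.
Their result addresses the following question:
\[
\parbox{0.9\textwidth}{\emph{What can a leaf of a symplectic foliation look like if its ends are cylindrical?}}
\]

By a \emph{cylindrical end} of a connected manifold we mean a closed subset $N\times[0,\infty)$, embedded with codimension $0$, where $N$ is a closed connected manifold.
Cohomology has real coefficients. For a compact simply connected manifold, $H^2$ vanishes over $\R$ if and only if it vanishes over $\ZZ$, so this choice does not affect the statements.

\begin{thm}[{\cite[Theorem 2]{GT25}}]
\label{thm:GT}
Let $W^{2n}$ be an open manifold with $k<\infty$ ends, all of them cylindrical, whose cross-sections $N_1,\dots,N_k$ satisfy $\pi_1(N_i)=0$ and $H^2(N_i)=0$.
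When $k=1$, suppose also that $\pi_1$ or $H^2$ of $W\setminus (N_1\times(0,\infty))$ is non-trivial.
Then no leaf of a symplectic foliation is diffeomorphic to $W$.
\end{thm}

The proof in \cite{GT25} has two cases.\footnote{Statement numbers and descriptions of proofs refer to the arXiv version of June 2021.}
For a proper leaf, the theory of levels \cite[Chapter 8]{CanCon00} and Duminy's theorem \cite{CanCon02} show that the ends spiral onto compact leaves.
For a non-proper leaf, the key input is Schweitzer's extension of Novikov's theorem on Reeb components \cite{Sch11}.
We use none of these results, and prove a stronger statement:

\begin{thm}
\label{thm:main}
Let $L$ be a leaf of a symplectic foliation, with a cylindrical end $E=N\times[0,\infty)$ such that $\pi_1(N)=0$ and $H^2(N)=0$.
Then $L\setminus(N\times(0,\infty))$ is compact and has trivial $\pi_1$ and $H^2$.
\end{thm}

To deduce Theorem \ref{thm:GT}, apply this to the first end of a leaf diffeomorphic to $W$. Compactness forces $k=1$, and the rest of the conclusion contradicts the assumption made in that case.
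The other results of \cite{GT25}, on geometric boundedness, infinite blowups and the non-existence of certain proper leaves, are not reproved here.

The proof of Theorem \ref{thm:main} goes as follows.
We push a cross-section of $E$ along a transverse flow until it reappears very far out in $E$.
By Stokes' theorem, this copy of $N$ bounds a compact domain $C\subset E$.
We then push $C$ back.
By Stokes' theorem again its volume stays bounded, so it survives the whole way and lands on the complement of the end.

Several ingredients come from earlier work.
The first use of Stokes' theorem is the volume argument of \cite{Ber01,GT25}, and moving a simply connected domain by Reeb stability is also a step in \cite{Sch11,MS18a,GT25}.
The role of volume in the return trip is in the spirit of Sullivan's treatment of vanishing cycles \cite{Sul76}.
Proposition \ref{prop:one_side} below is a close relative of \cite[Lemma 2.4]{MS18b}, which concerns open saturated sets fibering over the circle and is deduced there from the octopus decomposition and the generalized Kopell lemma \cite{CanCon81}.
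We prove it directly, by Denjoy's method of summing the lengths of disjoint intervals \cite{Den32}.

\paragraph*{Outline}
Section \ref{sec:ends} produces the far away copies of $N$, and involves no symplectic geometry.
Section \ref{sec:symplectic} contains the two volume arguments and the proof of Theorem \ref{thm:main}.

\section{Limit sets of ends and transverse push-offs}
\label{sec:ends}

Let $\F$ be a cooriented foliation on a closed Riemannian manifold $M$, and let $\phi_s$ be the flow of a smooth vector field $V$ transverse to $\F$.
Let $E=N\times[0,\infty)$ be a cylindrical end of a leaf $L$, and write $E_R=N\times[R,\infty)$.

The \emph{limit set} $X\subset M$ of $E$ consists of the limits of sequences going to infinity in $E$.
It is a non-empty compact union of leaves, so either $L\subset X$ or $L\cap X=\emptyset$.
A compact transverse arc meets each compact part of $E$ finitely many times, so its intersections with $E$ can accumulate only on $X$.
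Consider the times needed to reach $X$ in the two directions:
\[
u(x)=\inf\{s\geq0 \mid \phi_s(x)\in X\},\qquad v(x)=\inf\{s\geq0\mid \phi_{-s}(x)\in X\},
\]
with $\inf\emptyset=\infty$.
As $x$ goes to infinity in $E$ its distance to $X$ tends to $0$. Since $V$ is transverse to the leaves of $X$, it follows that $\min(u,v)\to0$.
We first show that one direction works for the whole end.

\begin{prop}
\label{prop:one_side}
One of the functions $u,v$ tends to $0$ at infinity in $E$.
\end{prop}

\begin{proof}
If $L\subset X$ both functions vanish on $E$, so assume $L\cap X=\emptyset$.
Cover $X$ by finitely many foliated boxes. We take each of them relatively compact in a larger concentric box which misses $\partial E$ and whose transverse lines are flow segments.
Let $T$ be the disjoint union of the central transverse segments of the larger boxes, parametrized by flow time, and let $|T|<\infty$ be its total length.
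We identify plaques with points of $T$.

By compactness there are $\varepsilon,c>0$ with the following property.
If two plaques $x,y$ of the smaller boxes meet, then the corresponding holonomy map $h$, with $h(x)=y$, is defined on $[x-\varepsilon,x+\varepsilon]\subset T$, and both $h$ and $\log h'$ are $c$-Lipschitz there.
These maps preserve $X$. They also preserve $E$, because no plaque meets $\partial E$.

Fix $R_0$ such that the smaller boxes cover $E_{R_0}$.
For $R\geq R_0$, let $\Gamma_R$ be the graph whose vertices are the plaques of these boxes meeting $E_R$, two being adjacent if they intersect.
These graphs are connected, and they decrease to the empty set as $R\to\infty$.

A \emph{gap} is a non-degenerate compact interval of $T$ which meets $X$ exactly in its endpoints. We call it \emph{short} if its length is less than $\varepsilon$.
The lengths of all gaps add up to at most $|T|$.
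In the interior of a gap $[a,b]$ we set
\[
\rho(z)=\log\frac{u(z)}{v(z)}=\log\frac{b-z}{z-a}.
\]
If a vertex $x$ lies in a short gap $I_x$ and $y$ is adjacent to $x$, then $h$ maps $I_x$ onto a gap $I_y\ni y$. The mean value theorem gives
\begin{equation}
\label{eq:distortion}
|\rho\circ h-\rho|\leq c\,|I_x| \quad\text{in the interior of } I_x .
\end{equation}

Let $Q$ be the set of vertices of $\Gamma_{R_0}$ which lie in a short gap and satisfy $|\rho|\leq2$.
We claim that
\begin{equation}
\label{eq:sum}
\sum_{x\in Q}|I_x|<\infty .
\end{equation}
It suffices to bound the number of points of $Q$ in a gap, independently of the gap.
Fix a vertex $x_0$. Let $\G$ be the finite family consisting of the gaps which are not short and the gap containing $x_0$, if there is one.
Given $x\in Q$, transport $I_x$ along a path from $x$ to $x_0$ until it first becomes a member of $\G$.
Whenever a gap occurs twice in this process, delete the steps between the two occurrences.
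The remaining holonomy maps can still be composed, and their domains are distinct gaps.
By \eqref{eq:distortion}, their composition injects $Q\cap I_x$ into
\[
\bigcup_{I\in\G}\big\{z\in E\cap I \;\big|\; |\rho(z)|\leq 2+c\,|T|\big\}.
\]
This set does not depend on $x$. It is finite, being the intersection of $E$ with a compact subset of $T\setminus X$. This proves \eqref{eq:sum}.

Now choose $\delta>0$ with $(c+9)\delta<\min(\varepsilon,1/c)$, and then $R$ so large that
\[
\min(u,v)<\delta\ \text{ on }\Gamma_R,\qquad c\sum_{x\in Q\cap\Gamma_R}|I_x|<1 .
\]
Suppose that neither $u\leq v$ nor $v\leq u$ holds on all of $\Gamma_R$.
Then there are adjacent vertices $x,y\in\Gamma_R$ with $u(x)\leq v(x)$ and $v(y)\leq u(y)$.
We have $u(x)<\delta$ and $v(y)<\delta$, and the latter gives $v(x)<c\delta$.
So $x$ lies in a short gap with $c|I_x|<1$.
Since $\rho(x)\leq0\leq\rho(y)$, it follows from \eqref{eq:distortion} that $|\rho(x)|<1$.

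By induction, every simple path $x=x_1,x_2,\dots$ in $\Gamma_R$ stays in $Q$.
Indeed, if $x_1,\dots,x_j\in Q$, then
\[
|\rho(x_{j+1})|\leq|\rho(x)|+c\sum_{i\leq j}|I_{x_i}|<2,
\]
and therefore $|I_{x_{j+1}}|\leq(1+e^2)\delta<\varepsilon$.
Hence $|\rho|\leq 2$ on all of $\Gamma_R$.

In every case, one of $u,v$ is at most $e^2\min(u,v)$ throughout $\Gamma_R$.
This function tends to $0$ at infinity on the vertices, and hence on the plaques they represent.
\end{proof}

Next we recall how to move compact pieces of leaves along the flow.
A map into $M$ is called \emph{leafwise} if it is tangent to $\F$.

\begin{definition}
A \emph{push-off} of a leafwise map $f\colon P\to M$ is a leafwise map of the form $p\mapsto\phi_{\tau(p)}(f(p))$. The function $\tau\colon P\to\R$ is its \emph{displacement}.
\end{definition}

A push-off of an immersion is an immersion, since $V$ is transverse to $\F$.
If $\theta$ is the $1$-form with kernel $T\F$ and $\theta(V)=1$, displacements are the solutions of
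\begin{equation}
\label{eq:ode}
\d\tau=-(f^*\phi_s^*\theta)\big|_{s=\tau}.
\end{equation}
As $f^*\theta=0$, we have $|\d\tau|\leq\kappa\,|\tau|\,|\d f|$ wherever $|\tau|\leq1$, with a constant $\kappa$ independent of $f$.
So if $p$ and $q$ are joined by a path whose image under $f$ has length at most $D$, Gr\"onwall's inequality gives
\begin{equation}
\label{eq:gronwall}
|\tau(q)|<e^{-\kappa D}\quad\Longrightarrow\quad|\tau(p)|<1 .
\end{equation}
Like solutions of an ODE, push-offs can be continued as long as they stay bounded:

\begin{lemma}
\label{lem:push}
Let $P$ be a compact simply connected manifold, possibly with boundary, let $p_0\in P$, and let $f\colon P\to M$ be leafwise.
There is a maximal open interval $J\ni0$ such that, for each $t\in J$, the map $f$ has a push-off $f_t$ whose displacement satisfies $\tau_t(p_0)=t$.
The functions $\tau_t$ are unique, increase strictly with $t$, and depend continuously on $t$ in the $C^1$-topology.
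Moreover, $\max|\tau_t|\to\infty$ as $t$ tends to a finite endpoint of $J$.
\end{lemma}

\begin{proof}
Pull $\F$ back to $P\times\R$ by $(p,s)\mapsto\phi_s(f(p))$.
The resulting foliation is transverse to the $\R$-factor, and displacements correspond to the leaves which are graphs over $P$.
Distinct leaves are disjoint, which gives uniqueness and monotonicity.
A leaf which is a graph is compact and simply connected, so by local Reeb stability the nearby leaves form a continuous family of graphs.
This gives the interval $J$ and, with \eqref{eq:ode}, the continuity.

Suppose that $\tau_t$ stays bounded as $t$ tends to a finite endpoint $a$ of $J$. Then it converges monotonically to a function $\tau_a$.
In a foliated chart around $(p,\tau_a(p))$, the graphs of the $\tau_t$ are plaques converging to the plaque through that point.
Thus the graph of $\tau_a$ is a leaf as well, and Reeb stability extends the family past $a$, a contradiction.
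\end{proof}

\begin{prop}
\label{prop:return}
Suppose that $\pi_1(N)=0$. For $R$ large, let $(f_t)_{t\in J}$ be the family of push-offs of the inclusion $f\colon N\to N\times\{R\}\subset E$.
Then there is a sequence $t_m$, converging in $J$, such that the $f_{t_m}$ are embeddings into $E$ whose images leave every compact subset of $E$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:one_side} we may assume that $u\to0$, after reversing $V$ if necessary.
For $R$ large, $u$ is bounded on $f(N)$ and the flow segments from $f(N)$ to $X$ miss $\partial E$.
Indeed, either $L\subset X$ and these segments are points, or $\partial E$ is at positive distance from $X$.

Put $b=u(f(p_0))$.
For $t\in J\cap[0,b)$ the leaf containing $f_t(N)$ is not in $X$, since $f_t(p_0)\notin X$.
Hence $\tau_t<u\circ f$ for all these $t$, and Lemma \ref{lem:push} shows that $b\in J$.
As $f_b(p_0)\in X$, there are $t_m\to b$ such that the points $f_{t_m}(p_0)$ go to infinity in $E$.
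The sets $f_{t_m}(N)$ have bounded diameter in $L$, so they go to infinity in $E$ too.

It remains to arrange injectivity.
For $t\in[0,b]$, the connected set $f_t(N)$ misses $\partial E$, so it is either contained in $E$ or disjoint from it.
Let $A\subset[0,b]$ be the set of parameters of the first kind.
If $A\cap[0,t]$ has a finite number $j$ of elements, then $f_t$ is injective: one recovers $f(p)$ as the $j$-th visit to $E$ of the backward orbit starting at $f_t(p)$.

If $A$ is finite, then $f_b$ is therefore an embedding, and so is $f_{t_m}$ for large $m$.
If $A$ is infinite, it accumulates only at $b$, since $f_t(p_0)\notin X$ for $t<b$.
We then choose the $t_m$ in $A\cap[0,b)$, so that each $A\cap[0,t_m]$ is finite.
\end{proof}

\section{Symplectic leaves with a cylindrical end}
\label{sec:symplectic}

We now assume in addition that $\F$ carries a leafwise symplectic form $\omega$, and that $N^{2n-1}$ has trivial $\pi_1$ and $H^2$.
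We keep $R$, $f_t$ and $t_m$ as in Proposition \ref{prop:return}.
Theorem \ref{thm:main} rests on two propositions, one for each use of Stokes' theorem.

\begin{prop}
\label{prop:fill}
For large $m$, the hypersurface $f_{t_m}(N)$ is the boundary of a compact connected domain $C\subset E$ with trivial $\pi_1$ and $H^2$.
\end{prop}

\begin{prop}
\label{prop:back}
For such a domain $C$, there is an immersion $F\colon C\to L$ which maps $\partial C$ diffeomorphically onto $N\times\{R\}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\F$ is coorientable, and take $F$ as in Proposition \ref{prop:back}.
The number of preimages under $F$ is constant on each of the two components of $L\setminus(N\times\{R\})$.
Near a point of $N\times\{R\}$ with $j$ preimages in the interior of $C$, this number is $j$ on one side and $j+1$ on the other.
It vanishes on $N\times(R,\infty)$, because $C$ is compact.
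So $j=0$, and $F$ is a diffeomorphism from $C$ onto $L\setminus(N\times(R,\infty))$.
The latter is $L\setminus(N\times(0,\infty))$ with a collar attached, and the conclusion follows from Proposition \ref{prop:fill}.

In general, pass to the coorientation double cover of $M$.
The preimage of $E$ consists of two copies of $E$, as $\pi_1(E)=0$.
By the case just treated, they cannot lie in the same leaf.
Hence $L$ lifts diffeomorphically, and that case applies to its lift.
\end{proof}

Both propositions use the following classical quantity \cite{Whi47,Arn86}.
Orient $N$. A closed $2$-form $\eta$ on $N$ has a primitive $\alpha$, and its \emph{helicity} is
\[
\Hel(\eta)=\int_N\alpha\wedge\eta^{n-1}.
\]
Two primitives differ by an exact form, so $\Hel(\eta)$ does not depend on $\alpha$.
Hodge theory provides a primitive with $\|\alpha\|_{L^2}\leq\mathrm{const}\cdot\|\eta\|_{L^2}$, whence $|\Hel(\eta)|\leq\mathrm{const}\cdot\|\eta\|_{C^0}^n$.
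In particular,
\begin{equation}
\label{eq:helicity}
\Hel(f_t^*\omega)\ \text{ is bounded for $t$ in any compact subset of } J.
\end{equation}

We measure leafwise volumes with $\omega^n$.
Since $M$ is compact, the leaves are complete and all their unit balls have volume at least some $\nu>0$.
In particular $E$ has infinite volume.

\begin{proof}[Proof of Proposition \ref{prop:fill}]
The closed connected hypersurface $S_m=f_{t_m}(N)$ lies in $N\times(R_m,\infty)$, where $R_m\to\infty$.
It cuts the simply connected manifold $E$ into two connected pieces, exactly one of which is compact. Call the compact piece $C$ and the other one $C'$.

If $C$ contains $\partial E$, then it contains $N\times[0,R_m]$.
As $\omega$ is exact on $E$, Stokes' theorem then gives
\[
\int_{N\times[0,R_m]}\omega^n\leq\int_C\omega^n\leq|\Hel(f_{t_m}^*\omega)|+|\Hel(\omega|_{\partial E})| .
\]
The left-hand side tends to infinity, while the right-hand side is bounded by \eqref{eq:helicity}.
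So for large $m$ the domain $C$ misses $\partial E$, and $\partial C=S_m$.

Van Kampen's theorem shows that $\pi_1(C)*\pi_1(C')=\pi_1(E)$ is trivial, so $C$ is simply connected.
The outer terms of the Mayer--Vietoris sequence
\[
H^2(E)\to H^2(C)\oplus H^2(C')\to H^2(S_m)
\]
vanish, so $H^2(C)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:back}]
Identify $\partial C$ with $N$ by $f_{t_m}$, and apply Lemma \ref{lem:push} to the inclusion of $C$, with base point $p_0\in\partial C$.
After shifting the parameter by $t_m$, we get a maximal family of leafwise immersions $F_t\colon C\to M$, with displacements $\sigma_t$, defined on an open interval $J'\ni t_m$.
By uniqueness, for $t\in J\cap J'$ we have
\[
\sigma_t|_{\partial C}=\tau_t-\tau_{t_m},\qquad F_t|_{\partial C}=f_t .
\]
If $0\in J'$, we can take $F=F_0$.
Otherwise $J'$ has an endpoint $a\in J$, and we derive a contradiction.

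The form $F_t^*\omega$ is symplectic, and it is exact because $H^2(C)=0$.
By Stokes' theorem its total volume is $|\Hel(f_t^*\omega)|$.
By \eqref{eq:helicity}, this is at most some constant $B$ for all $t\in J'$ between $t_m$ and $a$.

For such $t$, give $C$ the metric pulled back by $F_t$.
If $p\in C$ is at distance more than $1$ from $\partial C$, then by path lifting $F_t$ maps the unit ball around $p$ onto the leafwise unit ball around $F_t(p)$. So the former has volume at least $\nu$.
Points at distances $2,4,\dots,2j$ from $\partial C$ have disjoint open unit balls, which forces $j\nu\leq B$.
Hence every point of $C$ is at distance less than $D=2B/\nu+2$ from $\partial C$, and $D$ does not depend on $t$.

Since $a\in J$, we can fix $t$ so close to $a$ that $|\tau_s-\tau_t|<e^{-\kappa D}$ on $\partial C$ for all $s\in J'$ between $t$ and $a$.
Now $F_s$ is the push-off of $F_t$ with displacement $\sigma_s-\sigma_t$, so \eqref{eq:gronwall} gives $|\sigma_s-\sigma_t|<1$ on all of $C$.
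Thus $\sigma_s$ stays bounded as $s\to a$, contradicting Lemma \ref{lem:push}.
\end{proof}

\begin{remark}
The distortion estimate \eqref{eq:distortion} cannot be replaced by a purely topological argument: Theorem \ref{thm:GT} fails for leafwise smooth foliations which are only transversely $C^1$.
Let $n\geq2$.
The examples of Pixton and Tsuboi (see \cite[Section 1.2]{DKN07}) give a $C^1$ action of $\ZZ^{2n}$ on $[0,1]$ with an open interval whose images are pairwise disjoint and ordered lexicographically.
Let $I$ be the convex hull of its images under the powers of the last generator $w$.
Then $w$ has no fixed point in $I$, and the elements outside $\ZZ w$ move $I$ off itself.

Double the action to an action on the circle, suspend it over $\TT^{2n}$, and pull back the standard symplectic form to the leaves.
In a $C^1$ coordinate $s\in\R$ on $I$, the saturation of $I$ is the quotient of $\R^{2n}\times\R$ by $(x,s)\mapsto(x+w,s+1)$.
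The map $(x,s)\mapsto(x-sw,s)$ identifies it with the product $(\R^{2n},\omega_{std})\times\SSS^1$.
Blowing up leafwise along $\{0\}\times\SSS^1$, as in \cite[Section 4]{GT25}, yields leaves diffeomorphic to the one-point blowup of $\R^{2n}$. This manifold has the end $\SSS^{2n-1}\times[0,\infty)$ and non-trivial $H^2$.
\end{remark}

\begin{thebibliography}{INTT85}

\bibitem[Arn86]{Arn86}
Vladimir~I. Arnold.
\newblock The asymptotic {H}opf invariant and its applications.
\newblock {\em Selecta Math. Soviet.}, 5(4):327--345, 1986.

\bibitem[Ber01]{Ber01}
M\'elanie Bertelson.
\newblock Foliations associated to regular {P}oisson structures.
\newblock {\em Commun. Contemp. Math.}, 3(3):441--456, 2001.

\bibitem[CC81]{CanCon81}
John Cantwell and Lawrence Conlon.
\newblock Poincar\'e--{B}endixson theory for leaves of codimension one.
\newblock {\em Trans. Amer. Math. Soc.}, 265(1):181--209, 1981.

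\bibitem[CC87]{CanCon87}
John Cantwell and Lawrence Conlon.
\newblock Every surface is a leaf.
\newblock {\em Topology}, 26(3):265--285, 1987.

\bibitem[CC00]{CanCon00}
Alberto Candel and Lawrence Conlon.
\newblock {\em Foliations. {I}}, volume~23 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, Providence, RI, 2000.

\bibitem[CC02]{CanCon02}
John Cantwell and Lawrence Conlon.
\newblock Endsets of exceptional leaves; a theorem of {G}. {D}uminy.
\newblock In {\em Foliations: geometry and dynamics ({W}arsaw, 2000)}, pages 225--261. World Sci. Publ., River Edge, NJ, 2002.

\bibitem[Den32]{Den32}
Arnaud Denjoy.
\newblock Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore.
\newblock {\em J. Math. Pures Appl.}, 11:333--375, 1932.

\bibitem[DKN07]{DKN07}
Bertrand Deroin, Victor Kleptsyn, and Andr\'es Navas.
\newblock Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire.
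\newblock {\em Acta Math.}, 199(2):199--262, 2007. Section numbers as in arXiv:math/0506063.

\bibitem[Ghy85]{Ghy85}
\'Etienne Ghys.
\newblock Une vari\'et\'e qui n'est pas une feuille.
\newblock {\em Topology}, 24(1):67--73, 1985.

\bibitem[GT25]{GT25}
Fabio Gironella and Lauran Toussaint.
\newblock Examples of symplectic non-leaves.
\newblock {\em Rev. Mat. Iberoam.}, 41(3):1081--1100, 2025. arXiv:2106.02618.

\bibitem[INTT85]{INTT85}
Takashi Inaba, Toshiyuki Nishimori, Masashi Takamura, and Nobuo Tsuchiya.
\newblock Open manifolds which are nonrealizable as leaves.
\newblock {\em Kodai Math. J.}, 8(1):112--119, 1985.

\bibitem[MS18a]{MS18a}
Carlos Meni\~no Cot\'on and Paul~A. Schweitzer.
\newblock Exotic open 4-manifolds which are nonleaves.
\newblock {\em Geom. Topol.}, 22(5):2791--2816, 2018.

\bibitem[MS18b]{MS18b}
Carlos Meni\~no Cot\'on and Paul~A. Schweitzer.
\newblock Exotic non-leaves with infinitely many ends.
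\newblock arXiv:1808.08864, 2018.

\bibitem[Sch11]{Sch11}
Paul~A. Schweitzer.
\newblock Riemannian manifolds not quasi-isometric to leaves in codimension one foliations.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 61(4):1599--1631, 2011.

\bibitem[Son75]{Son75}
Jonathan~D. Sondow.
\newblock When is a manifold a leaf of some foliation?
\newblock {\em Bull. Amer. Math. Soc.}, 81:622--624, 1975.

\bibitem[Sul76]{Sul76}
Dennis Sullivan.
\newblock Cycles for the dynamical study of foliated manifolds and complex manifolds.
\newblock {\em Invent. Math.}, 36:225--255, 1976.

\bibitem[Whi47]{Whi47}
J.~H.~C. Whitehead.
\newblock An expression of {H}opf's invariant as an integral.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 33:117--123, 1947.

\end{thebibliography}

\end{document}
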